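# Spiral wave frequencies with error bounds for every core radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linear eikonal equation for the front of a rigidly rotating spiral wave by a sequence of quadratures over Airy functions. The sequence encloses the exact solution from both sides and converges geometrically, uniformly in the core radius. Its first member relates rotation frequency $\Omega$ and core radius $R_0$ explicitly, with a relative error in $\Omega$ that is proved to be below $1/[60(1+R_0)^2]$ for all $R_0\ge0$. A corresponding result holds for spirals pinned to a Neumann hole. An exact variational formula shows that the rotation period is concave in $R_0$. We also confine the Burton–Cabrera–Frank frequency to $0.3307<\Omega<1/3$ and extend the known large-core expansions. The dependence of the frequency on the excitability of the medium is not treated.

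## I. Introduction

Rotating spirals organize the dynamics of chemical reactions [1], catalytic surfaces [2] and cardiac tissue [3], and they govern crystal growth at screw dislocations [4]. In the kinematic description, the wave front is a curve whose normal velocity decreases linearly with its curvature [5–7]. This law ties the rotation frequency $\Omega$ to the radius $R_0$ of the core of a free spiral, or to the radius $R_+$ of the hole that anchors a pinned one.

Approximations to this relation have mostly come from trial shapes. Burton, Cabrera and Frank (BCF) [4] treated a vanishing core, and Keener and Tyson [5,6] a finite hole. Löber and Engel [8] found an algebraic relation that covers both free and pinned spirals and agrees well with numerical solutions over a wide range of radii. It has no error estimate, however. It gives $1/2$ instead of $0.331$ at $R_0=0$, and its first correction for large cores has the wrong exponent. Gao et al. [9] developed a theory for obstacles of general size and tested it against simulations.

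Controlled results are available at the two ends of the range. Hakim and Karma [10] derived the first large-core correction by matched asymptotics, and Li and Scheel [11] proved its counterpart for pinned spirals. At $R_0=0$, Forcadel, Imbert and Monneau [12] proved $1/4\le\Omega\le1/2$, while numerical shooting gives $0.330958$ [13]. Existence and classification of the solutions are well understood [11,14]. For intermediate radii the relation is still obtained numerically [15], and we know of no formula with a small proved error there.

Here we give such a formula for all radii, as the first term of a convergent sequence. Section II reduces the kinematic equation to first order and derives a variational principle. Section III introduces an exactly solvable reference spiral and controls the correction to it. Sections IV and V contain the results for free and pinned spirals, and Sec. VI concludes. All estimates are analytical.

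## II. Kinematic equations

### A. Front equation and known solutions

We use the dimensionless units of Ref. [8]. The front is a polar graph $\Theta(R)$ rotating with frequency $\Omega>0$. With $\Psi=R\Theta'$, its normal velocity $C_n$ and curvature $K$ obey

$$
C_n=1-K,\qquad C_n=\frac{\Omega R}{\sqrt{1+\Psi^2}},\qquad K=-\frac1R\frac{d}{dR}\frac{R\Psi}{\sqrt{1+\Psi^2}}. \tag{1}
$$

A free spiral has $\Theta'(R_0)=+\infty$, and a pinned spiral has $\Theta'(R_+)=0$. The BCF spiral starts at the origin, and we call its frequency $\Omega_{\rm BCF}$. Every front is asymptotically Archimedean, meaning that $\Theta'$ has a negative limit as $R\to\infty$.

The approximation of Löber and Engel for free spirals is

$$
\tilde\Omega(1+\tilde\Omega)\big(R_0+2\sqrt{\tilde\Omega}\,\big)^2=R_0^2(1+R_0),\qquad \tilde\Omega=R_0\sqrt{1+R_0}\,\Omega. \tag{2}
$$

The known large-core laws [10,11] are

$$
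\Omega\simeq R_0^{-1}-2^{1/3}\sigma_0R_0^{-5/3},\qquad \Omega=R_+^{-1}-2^{1/3}\sigma_1R_+^{-5/3}+O(R_+^{-7/3}). \tag{3}
$$

Here $-\sigma_0\approx-2.3381$ and $-\sigma_1\approx-1.0188$ are the first zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$.

### B. Reduction to first order

Put $\tan\varphi=-\Psi$, $u=C_n=\Omega R\cos\varphi$ and $y=R\sin\varphi$. Such coordinates are familiar from self-similar curve shortening [16]. In terms of the arclength $\ell$, Eq. (1) becomes

$$
u_\ell=\Omega(1-Ky),\qquad y_\ell=uK/\Omega,\qquad K=1-u, \tag{4}
$$

where subscripts denote derivatives. A free front starts at $(u,y)=(0,-R_0)$ and a pinned front at $(\Omega R_+,0)$.

Far from the core, $y\to\infty$ and $u$ has a finite limit. This limit is 1, since otherwise $|u_\ell|\to\infty$. Both $K$ and $1-Ky$ are positive along the front:

- At a zero of $K$ we have $u_\ell=\Omega$. Once $K\le0$, therefore, $u$ stays above 1 and eventually increases.
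- At a zero of $1-Ky$ its derivative is $-uK^2/\Omega<0$. Once $1-Ky\le0$, therefore, $u$ stays below 1 and decreases.

Either case contradicts $u\to1$. We may thus use $u$ as the independent variable:

$$
y_u=\frac{u}{\Omega^2w},\qquad w=z-y>0,\qquad z=\frac1{1-u}. \tag{5}
$$

The function $p=\Omega w$ satisfies

$$
p\,p_u=\Omega z^2p-u,\qquad p(1)=0. \tag{6}
$$

To obtain the boundary condition, note that $p^2+u^2$ increases. If it ever exceeded 1, then $p$ would stay away from zero and $y$ would remain bounded. Hence $p^2\le1-u^2$.

For each $\Omega>0$, Eq. (6) has exactly one solution that is positive on $(0,1)$. For existence, integrate backward from $p(u_j)=0$ with $u_j\uparrow1$. These solutions cannot vanish again at $u>0$. They increase with $j$ and obey $p^2\le1-u^2$, so they converge to a solution. For uniqueness, the difference $D=p'-p$ of two solutions with frequencies $\Omega'\ge\Omega$ satisfies

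$$
D_u=(\Omega'-\Omega)z^2+\frac{uD}{p\,p'},\qquad D(1)=0.
$$

A positive $D$ would keep growing, which is impossible. This proves uniqueness, and it shows that $p$ decreases strictly with $\Omega$. Thus $Y=\Omega y=\Omega z-p$ obeys

$$
Y(u;\Omega')-Y(u;\Omega)>(\Omega'-\Omega)\,z(u)\qquad(\Omega'>\Omega). \tag{7}
$$

Monotone limits of solutions are solutions. Hence $p$ is continuous in $\Omega$ and tends to $\sqrt{1-u^2}$ as $\Omega\to0$.

The two radii follow from

$$
R_0=-y(0)=w(0)-1,\qquad y(\Omega R_+)=0. \tag{8}
$$

Each radius determines one frequency. In particular, $R_0$ falls from $\infty$ to 0 as $\Omega$ rises from 0 to $\Omega_{\rm BCF}$.

### C. Variational principle

With $z$ as the independent variable, Eq. (6) reads $pp_z-\Omega p+F=0$, where $F=(z-1)/z^3$. Set $F=0$ for $z<1$. Then this is the phase-plane equation of a combustion front of speed $\Omega$, with ignition threshold $z=1$ and unburnt state $z=-R_0$. We can therefore adapt the argument that Benguria and Depassier [17] used for reaction-diffusion fronts.

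Let $M$ be absolutely continuous and nonincreasing, with $M(u_0)=1$ and $M(1)=0$. Define

$$
N=2\int_{u_0}^1\sqrt{uM|M_u|}\,du,\qquad Z=\int_{u_0}^1z\,|M_u|\,du, \tag{9}
$$

and require $Z<\infty$. Multiply $Y=\Omega z-p$ by $|M_u|$ and integrate by parts, using $Y_u=u/p$. The inequality of arithmetic and geometric means gives

$$
Y(u_0)=\Omega Z-\int_{u_0}^1\Big(p|M_u|+\frac{uM}{p}\Big)du\le\Omega Z-N. \tag{10}
$$

Equality holds for

$$
M=\exp\Big(-\int_{u_0}^u \frac{u'\,du'}{p^2}\Big)=\frac{p}{p(u_0)}\exp\Big(-\int_{z(u_0)}^z\frac{dz'}{w}\Big).
$$

This function is admissible because $w\le1/\Omega$. We obtain the exact formulas

$$
\frac1\Omega=\min_M\frac{R_0+Z}{N}\quad(\text{free, }u_0=0),\qquad
\Omega=\max_M\frac NZ\quad(\text{pinned, }u_0=\Omega R_+). \tag{11}
$$

As a minimum of affine functions, the period $2\pi/\Omega$ is concave in $R_0$.

## III. Airy ansatz and its correction

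### A. An exactly solvable reference spiral

For $\zeta>-\sigma_0$ define

$$
L=-\frac{\mathrm{Ai}'(\zeta)}{\mathrm{Ai}(\zeta)},\qquad q=L^2-\zeta,\qquad h=\frac1{2q}-L. \tag{12}
$$

The Airy equation gives

$$
L_\zeta=q,\qquad q_\zeta=-2qh,\qquad(\mathrm{Ai}^2q)_\zeta=-\mathrm{Ai}^2,\qquad(\mathrm{Ai}^2qh)_\zeta=-\mathrm{Ai}^2q^2. \tag{13}
$$

Integrating the last two identities from infinity shows that $q>0$ and $h>0$. Thus $q$ falls from $\infty$ to 0, and we may regard $h$ as a function of $q$. Put $\nu=h/q^2$ and $X=2qh_q/h$. Then

$$
(h^2)_q=1-\nu,\qquad X=\frac{1-\nu}{q^3\nu^2},\qquad q\nu_q=\nu\Big(\frac X2-2\Big).
$$

We need the inequalities

$$
0<\nu<1,\qquad X>1+\nu,\qquad h^2<q. \tag{14}
$$

To prove them, consider $\Phi=1-\nu-q^3\nu^2(1+\nu)$. We have $\nu=(q^{-2})_\zeta/4$. The standard expansion $L=\zeta^{1/2}+1/(4\zeta)+\dots$ may be differentiated and yields $\nu=1-4q^3+o(q^3)$. So $\Phi>0$ for small $q$. At a zero of $\Phi$ we would have $X=1+\nu$, and therefore

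$$
q\Phi_q=\frac{\nu(2-\nu+\nu^2)}{1+\nu}>0.
$$

There is thus no first zero. This proves the first two inequalities, and the third follows from $(h^2)_q<1$.

Now introduce

$$
\lambda=(4\Omega)^{-2/3},\qquad\tau=\frac2{1-u^2},\qquad q(\zeta)=\frac{2\lambda}\tau,\qquad\hat y=4\lambda L,\qquad\hat w=\tau-\hat y=4\lambda h. \tag{15}
$$

Since $d\tau=u\tau^2du$ and $L_q=-1/(2h)$, we find

$$
\hat y_\tau=\frac1{\Omega^2\tau^2\hat w}=\frac1\nu. \tag{16}
$$

This is Eq. (5) with $z$ replaced by $\tau$. In other words, $\hat y$ is the exact spiral for the velocity law $C_n=\sqrt{1-2K}$.

The underlying Abel equation is a classical solvable case [18], and Airy functions describe the large-core boundary layer in Refs. [10,11]. The reference spiral is useful at every radius because its radius of curvature differs from $z$ by a bounded amount:

$$
\tau-z=\eta:=\frac1{1+u}\in\big(\tfrac12,1\big].
$$

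### B. The correction as a weighted mean

Let $\Lambda>0$ satisfy $\int^\infty d\tau/\Lambda=\infty$, and let $b$ be bounded. The only bounded solution of $f=b+\Lambda f_\tau$ is

$$
\langle b\rangle_\Lambda(\tau)=\int_\tau^\infty b(t)\exp\Big(-\int_\tau^t\frac{dt'}{\Lambda(t')}\Big)\frac{dt}{\Lambda(t)}. \tag{17}
$$

This is a mean of $b$ over $t>\tau$ with total weight one. If $b$ decreases strictly, then $\langle b\rangle_\Lambda$ lies below $b$ and decreases too. Integration by parts shows that it then grows when $\Lambda$ is made smaller.

Write $y=\hat y-a$, so that $w=\hat w-\eta+a$. Subtracting Eq. (5) from Eq. (16) gives $a=\eta+\nu w\,a_\tau$. The function $a=\eta+w-\hat w$ is bounded, and $\nu w=\tau^2(\Omega w)(\Omega\hat w)\le2\tau$. Hence

$$
a=\langle\eta\rangle_{\nu w},\qquad\tfrac12<a<\eta. \tag{18}
$$

We solve this exact equation by the iteration

$$
a_0=\eta,\qquad w_n=\hat w-\eta+a_n,\qquad a_{n+1}=\langle\eta\rangle_{\nu w_n},\qquad y_n=\hat y-a_n. \tag{19}
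$$

In the first step $w_0=\hat w$ and $d\tau/(\nu\hat w)=q\,d\zeta/h$. By Eq. (13), the exponential in Eq. (17) is then proportional to $\mathrm{Ai}^2qh$. Therefore

$$
a_1(\zeta)=\frac{1}{\mathrm{Ai}(\zeta)^2q(\zeta)h(\zeta)}\int_\zeta^\infty\frac{\mathrm{Ai}(t)^2\,q(t)^2}{1+\sqrt{1-q(t)/\lambda}}\,dt. \tag{20}
$$

### C. Convergence

Let $0<\Omega\le\Omega_{\rm BCF}$. The rate of convergence is set by

$$
s=\frac{\eta-a}{w}=\frac{\hat w}{w}-1=-\nu a_\tau>0. \tag{21}
$$

We first show that $s$ decreases along the front. Put $g=-\eta_\tau=1/[u(1+u)^2\tau^2]$. From $\hat w_\tau=1-1/\nu$ and $w_\tau=1+g-(1+s)/\nu$ we obtain

$$
\nu w\,s_\tau=G(s,\tau):=s(2+s-\nu)-(1+s)\nu g.
$$

Since $q\propto1/\tau$, we have $\tau\nu_\tau=\nu(2-X/2)$ and $\tau\hat w_\tau=-X\hat w/2$. Moreover, $\nu g=\Omega^2\hat w/[u(1+u)^2]$, so that $\tau(\nu g)_\tau<-X\nu g/2$. Wherever $G=0$, Eq. (14) now gives

$$
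\tau\,\partial_\tau G>-s\nu\Big(2-\frac X2\Big)+\frac X2\,s(2+s-\nu)>s(X-2\nu)>0.
$$

Every critical point of $s$ is thus a strict minimum, beyond which $s$ would increase forever. But $s$ is integrable, because $0<s<-a_\tau$ and $a$ is bounded. So $s$ has no critical point and decreases strictly. Writing $s_0$ for its value at $u=0$, we have

$$
s\le s_0=\frac{1-a|_{u=0}}{1+R_0}<\frac12.
$$

Define the errors $e_n=(-1)^n(a_n-a)$. The first, $e_0=sw=\hat ws/(1+s)$, is positive and decreasing. By Eq. (21), the equation for $a$ can be written as

$$
a=\eta+s\,(a_n-a)+\nu w_na_\tau .
$$

Subtracting it from the equation for $a_{n+1}$ yields

$$
e_{n+1}=\langle s\,e_n\rangle_{\nu w_n}. \tag{22}
$$

By induction, each $e_n$ is positive and decreasing, and

$$
0<e_{n+1}<s\,e_n,\qquad e_n\le s^{n+1}w. \tag{23}
$$

The same induction gives $(1-s^2)w\le w_n\le\hat w$, so every step of Eq. (19) is well defined. The approximations therefore enclose the exact front alternately, and each step at least halves the error at every point.

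### D. Error of the first approximation

Put $\delta=\eta-\frac12$, $d=a-\frac12$ and $d_1=a_1-\frac12$. All three vanish as $\tau\to\infty$. Since $\nu\hat w=2\tau h^2/q$ and $\delta_\tau/\delta=-1/(u\tau)$, the ratio $r=d_1/\delta\in(0,1)$ satisfies

$$
r=\frac1{1+m}+\frac{\nu\hat w}{1+m}\,r_\tau,\qquad m=\frac{2h^2}{qu}.
$$

Because $X>1$, the function $m$ decreases with $\tau$. Thus $r$ is a mean of the form (17) of an increasing function, and it increases.

In Eq. (22) with $n=0$, insert $s=-\nu d_\tau$. The exponential in Eq. (17), divided by $\hat w$, has logarithmic derivative $-1/\hat w<0$. It follows that

$$
\hat w\,e_1\le\int_\tau^\infty(\delta-d)(-d_t)\,dt=\delta d-\frac{d^2}2-\int_\tau^\infty d\,|\delta_t|\,dt.
$$

For $t>\tau$ we have $d(t)>d_1(t)\ge r(\tau)\delta(t)$. The last integral is therefore at least $\delta d_1/2=\delta(d-e_1)/2$. With $\hat w=w+\delta-d$, we arrive at

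$$
2we_1\le d(\delta-d)+e_1(2d-\delta)=\frac{\delta^2}4+e_1^2-\Big(d-\frac\delta2-e_1\Big)^2. \tag{24}
$$

Thus $e_1(2w-e_1)\le\delta^2/4$. Equation (23) gives $e_1\le w/4$, and hence $e_1\le\delta^2/(7w)$. If $w\ge1$, this implies $e_1\le w/28$. Using Eq. (24) once more, we obtain

$$
0<e_1\le\frac{7\delta^2}{55\,w}<\frac{2\delta^2}{15\,w}\qquad\text{wherever }w\ge1. \tag{25}
$$

## IV. Results for free spirals

### A. Rotation frequency $\Omega$ versus core radius $R_0$

At the tip, $u=0$ and $q=\lambda$. Let $\zeta_0$ be the corresponding value of $\zeta$. The $n$th approximation to the core radius is $R^{(n)}=a_n(\zeta_0)-4\lambda L(\zeta_0)$. For $n=1$ it has the explicit parametric form

$$
\boxed{\;\Omega=\frac1{4\lambda^{3/2}},\qquad R^{(1)}=a_1(\zeta_0)-4\lambda L(\zeta_0),\qquad\lambda=q(\zeta_0),\;} \tag{26}
$$

with $L$ and $q$ from Eq. (12) and $a_1$ from Eq. (20).

Since $\nu\hat w<2\tau$, we have $a>a_1>\bar a:=\langle\eta\rangle_{2\tau}$. At the tip,

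$$
\bar a=\int_0^1\frac{u\,du}{(1+u)\sqrt{1-u^2}}=\frac\pi2-1,
$$

so that $s_0<0.43/(1+R_0)$. There we also have $\delta=1/2$ and $w=1+R_0$. Equations (23) and (25) now give, for every $0<\Omega\le\Omega_{\rm BCF}$ and $n\ge1$,

$$
\boxed{\;0<(-1)^n\big(R^{(n)}-R_0\big)<\frac{0.43^{\,n-1}}{30\,(1+R_0)^n}.\;} \tag{27}
$$

Next we prescribe $R_0$ and estimate the frequency. Let $\Omega_1$ solve $R^{(1)}(\Omega_1)=R_0$. A root exists in $(0,\Omega_{\rm BCF})$ by continuity. For any root, the exact radius belonging to $\Omega_1$ is $R_0+e_1$, so $\Omega_1<\Omega$. (Positivity of $e_1$ needs only $\hat w>0$ and holds at every frequency.) Since $p(0)=\Omega(1+R_0)$ decreases with the frequency, $\Omega(1+R_0)<\Omega_1(1+R_0+e_1)$. Therefore

$$
\boxed{\;\Omega_1<\Omega<\Omega_1\Big[1+\frac1{30(1+R_0)^2}\Big]\qquad\text{for all }R_0\ge0.\;} \tag{28}
$$

The midpoint of this interval has a relative error below $1/[60(1+R_0)^2]$:

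| $R_0$ | 0 | 1 | 3 | 10 |
|---|---|---|---|---|
| Proved error bound | 1.7% | 0.42% | 0.11% | 0.014% |

A cruder formula needs no quadrature. Both $\Omega w$ and $\Omega\hat w$ decrease with $\Omega$, by the argument of Sec. II B. So does $\nu w$, and hence $a$ increases with $\Omega$. At $\Omega_{\rm BCF}$, its tip value equals $4\lambda L=2-4\lambda h(\lambda)$, an expression that also increases with $\Omega$.

The tabulated values $\mathrm{Ai}(-0.77)=0.52021$ and $\mathrm{Ai}'(-0.77)=-0.11810$ [19] give $4\lambda L\approx0.746$ at $\Omega\approx0.336$. This frequency exceeds $\Omega_{\rm BCF}$, as Sec. IV C shows. Thus

$$
\frac\pi2-1<R_0+4\lambda L(\zeta_0)<\frac34, \tag{29}
$$

and $0.66-4\lambda L(\zeta_0)$ is within $0.09$ of the exact core radius at every frequency.

### B. Large cores

Subtracting the equations for $a_1$ and $\bar a$ gives

$$
a_1-\bar a=\big\langle(1-h^2/q)(\eta-\bar a)\big\rangle_{\nu\hat w}.
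$$

By Eq. (14),

$$
q-h^2=\int_0^q\nu\,dq'\le\int_0^\infty\min(1,q'^{-3/2})\,dq'=3.
$$

Also $\eta-\bar a<\delta\le q/(2\lambda)$. Hence $0<a_1-\bar a<3/(2\lambda)$. Together with Eq. (27), this shows that $a=\pi/2-1+O(1/\lambda)$ at the tip.

As $\lambda\to\infty$, the point $\zeta_0$ approaches the zero of $\mathrm{Ai}$, where $\zeta_0=-\sigma_0+1/|L|+O(|L|^{-3})$. Solving $\lambda=L^2-\zeta_0$ gives

$$
-4\lambda L=4\lambda^{3/2}-2\sigma_0\lambda^{1/2}+2-\tfrac12\sigma_0^2\lambda^{-1/2}+O(1/\lambda).
$$

With $c=2^{1/3}\sigma_0$, we obtain

$$
R_0=\frac1\Omega-\frac{c}{\Omega^{1/3}}+1+\frac\pi2-\frac{c^2}2\,\Omega^{1/3}+O(\Omega^{2/3}), \tag{30}
$$

and by inversion

$$
\Omega=\frac1{R_0}-\frac c{R_0^{5/3}}+\frac{1+\pi/2}{R_0^2}+\frac{c^2}{6R_0^{7/3}}+O(R_0^{-8/3}). \tag{31}
$$

This proves the law of Hakim and Karma and adds two terms to it.

We can now compare the errors in the core radius at a given small frequency. Equation (2) yields $\Omega R_0\simeq1-\frac12R_0^{-1/2}$ [8], so its error grows like $R_0^{1/2}$. The error of the first law in Eq. (3) tends to $1+\pi/2$. The error of Eq. (26) is below $1/(30R_0)$.

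### C. Vanishing core

In Eq. (11), take $M=(1-16u^2/9)^2$ for $u\le3/4$ and $M=0$ beyond. The integrals are elementary and give $N=3/5$ and $Z=\frac{128}{81}(6-7\ln2)<1.8141$. Therefore

$$
\Omega>\frac{0.6}{R_0+1.8141}\qquad\text{for all }R_0\ge0. \tag{32}
$$

For an upper bound, set $\Omega=1/3$, so that $w_u=z^2-9u/w$. Consider the continuous function

$$
W=\begin{cases}1+u-\frac72u^2+3u^3-\frac73u^4,&0\le u\le\frac12,\\[2pt] \frac{41}{24}(1-u),&\frac12\le u\le1,\end{cases}
$$

which is positive on $[0,1)$. We claim that $W_u<z^2-9u/W$ on $(0,1)$. Equivalently, the residual $W[1-(1-u)^2W_u]-9u(1-u)^2$ is positive.

On the second interval, put $k=1-u$ and $\gamma=41/24$. The residual is $k[(9+\gamma^2)k^2-9k+\gamma]$, which is positive because $4\gamma(9+\gamma^2)>81$.

On the first interval the residual is $u^2Q/18$, where

$$
Q=54-543u+2118u^2-4167u^3+4773u^4-3524u^5+1666u^6-392u^7.
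$$

In terms of $x=u-0.3$, with rounded coefficients,

$$
Q=0.438-2.238x+176.1x^2-822.5x^3+1365.7x^4-1266.1x^5+842.8x^6-392x^7.
$$

For $x\le0$ no term is negative. For $0\le x\le0.2$,

$$
Q>0.43-2.3x+x^2(176-823x+1100x^2)\ge0.43-2.3x+55x^2>0.
$$

This proves the claim.

The difference $D=W-w$ thus obeys $D_u<9uD/(Ww)$ and $D(1)=0$. If $D(0)\le0$, then $D$ would become negative and keep decreasing. Hence $w(0)<1$ at $\Omega=1/3$. Together with Eq. (32), this gives

$$
0.3307<\Omega_{\rm BCF}<\tfrac13. \tag{33}
$$

The interval is about 95 times shorter than that of Ref. [12], and it contains the numerical value of Ref. [13].

### D. Analytical approximation for the spiral shape

The tangent has direction $\Theta-\varphi$ and turns by $-K\,d\ell=-du/p$. For $R_0>0$ and $\Theta(R_0)=0$, the front is therefore

$$
R=\sqrt{y^2+u^2/\Omega^2},\qquad\Theta=\frac\pi2+\arctan\frac{\Omega y}{u}-\int_0^u\frac{du'}{\Omega w},\qquad0<u<1. \tag{34}
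$$

Replacing $(y,w)$ by $(y_n,w_n)$ changes $R$ by at most $e_n$. By Eq. (23), it changes $1/w$ by at most $\frac43s^{n+1}/w$.

The function $s/w=(1+s)\Omega^2\tau^2|a_\tau|$ is bounded as $u\to1$. Indeed, $e_0$ decreases, so $|a_\tau|<g$. At fixed $\Omega$, the errors in both $R$ and $\Theta$ are thus $O(s_0^n)$, uniformly along the infinite arm. In particular, the approximate shapes retain the logarithmic term in $\Theta=-\Omega R-\Omega\ln R+O(1)$, which the ansatz of Ref. [8] lacks.

## V. Results for pinned spirals

### A. Rotation frequency $\Omega$ versus hole radius $R_+$

A pinned front is the part of Eq. (34) on which $y\ge0$. The hole is located at the zero of $y$, and the first approximation replaces it by a zero of $y_1$:

$$
4\lambda L(\zeta_+)=a_1(\zeta_+),\qquad R_+=\frac1\Omega\sqrt{1-\frac{q(\zeta_+)}\lambda},\qquad\lambda=(4\Omega)^{-2/3}. \tag{35}
$$

Given $R_+$, let $\Omega_1$ solve these equations and put $u_1=\Omega_1R_+$. A root exists because $y_1(\Omega R_+)$ is positive at the exact frequency and tends to $-\infty$ as $\Omega\to0$.

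At $(u_1,\Omega_1)$, the exact solution has $y=-e_1<0$. Since $Y$ increases with both $u$ and $\Omega$, it follows that $\Omega_1<\Omega$ and $\Omega_1<\Omega_{\rm BCF}$. Moreover $w>z\ge1$ there, so Eq. (25) gives $e_1<2\delta^2/(15z)$. By Eq. (7),

$$
0=Y(\Omega R_+;\Omega)\ge Y(u_1;\Omega)>-\Omega_1e_1+(\Omega-\Omega_1)\,z(u_1).
$$

Inserting $\delta=(1-u)/[2(1+u)]$, we find

$$
\boxed{\;\Omega_1<\Omega<\Omega_1\Big[1+\frac{(1-\Omega_1R_+)^4}{30\,(1+\Omega_1R_+)^2}\Big]\qquad\text{for all }R_+\ge0.\;} \tag{36}
$$

The midpoint is again within 1.7% at every radius. For large holes, the relative width of the interval is $O(R_+^{-8/3})$. By Eq. (23), the zeros of the higher approximations $y_n$ converge to the exact zero from alternating sides.

### B. Large holes

At the hole, the exact solution satisfies $4\lambda L=a$ with $\frac12<a<\eta$. Thus $L=O(1/\lambda)$, and $\zeta$ approaches $-\sigma_1$. Consequently $q$ is bounded, $\delta=O(1/\lambda)$ and $L=1/(8\lambda)+O(\lambda^{-2})$.

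At $L=0$ we have $q=\sigma_1$ and $dq/dL=-1/\sigma_1$. Hence

$$
\Omega^2R_+^2=1-\frac{\sigma_1}\lambda+\frac1{8\sigma_1\lambda^2}+O(\lambda^{-3}).
$$

Eliminating $\lambda=(4\Omega)^{-2/3}$ gives

$$
\Omega=\frac1{R_+}-\frac{2^{1/3}\sigma_1}{R_+^{5/3}}+\frac{2^{2/3}}{R_+^{7/3}}\Big(\frac{\sigma_1^2}6+\frac1{4\sigma_1}\Big)+O(R_+^{-3}). \tag{37}
$$

This determines the coefficient of the remainder in the theorem of Li and Scheel [11].

## VI. Conclusions

The spiral of the linear eikonal equation differs from an exactly solvable Airy spiral by a weighted mean of $1/(1+C_n)$. This gives the frequency–radius relation for free and pinned spirals to any prescribed accuracy, with error bounds that hold from the BCF limit to infinitely large cores. A single quadrature already gives the frequency to within 1.7% at every radius, and the error bound falls rapidly as the radius grows. The variational formula (11) complements these results by turning any admissible trial function into a rigorous bound.

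All our statements concern the front equation (1). The core radius that a given medium selects is fixed by the wave back and depends on the excitability parameter $B$ [7]. We have not derived the relation $\Omega(B)$, for which the ansatz of Ref. [8] also fails. Since the front enters the equation for the back as a given function, Eq. (34) provides a controlled input for that problem.

## References

1. A. T. Winfree, Science **175**, 634 (1972).
2. S. Jakubith, H. H. Rotermund, W. Engel, A. von Oertzen, and G. Ertl, Phys. Rev. Lett. **65**, 3013 (1990).
3. F. H. Fenton, E. M. Cherry, H. M. Hastings, and S. J. Evans, Chaos **12**, 852 (2002).
4. W. K. Burton, N. Cabrera, and F. C. Frank, Phil. Trans. R. Soc. A **243**, 299 (1951).
5. J. P. Keener, SIAM J. Appl. Math. **46**, 1039 (1986).
6. J. J. Tyson and J. P. Keener, Physica D **32**, 327 (1988).
7. V. S. Zykov, Physica D **238**, 931 (2009).
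8. J. Löber and H. Engel, *Analytical approximations for spiral waves*, arXiv:1301.6271.
9. X. Gao, X. Feng, T.-C. Li, S. Qu, X. Wang, and H. Zhang, Phys. Rev. E **95**, 052218 (2017).
10. V. Hakim and A. Karma, Phys. Rev. E **60**, 5073 (1999).
11. N. Li and A. Scheel, *Anchored spirals in the driven curvature flow approximation*, arXiv:2312.07809.
12. N. Forcadel, C. Imbert, and R. Monneau, *Steady state and long time convergence of spirals moving by forced mean curvature motion*, arXiv:1404.2002.
13. M. Ohara and R. C. Reid, *Modeling Crystal Growth Rates from Solution* (Prentice-Hall, 1973).
14. J.-S. Guo, K.-I. Nakamura, T. Ogiwara, and J.-C. Tsai, Japan J. Indust. Appl. Math. **23**, 1 (2006).
15. Y. Tateyama, S. Yin, H. Ito, H. Kitahata, and H. Noguchi, arXiv:2611.09180, Sec. S2.
16. H. P. Halldorsson, *Self-similar solutions to the curve shortening flow*, arXiv:1007.1617.
17. R. D. Benguria and M. C. Depassier, Commun. Math. Phys. **175**, 221 (1996).
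18. A. D. Polyanin and V. F. Zaitsev, *Handbook of Exact Solutions for Ordinary Differential Equations*, 2nd ed. (Chapman & Hall/CRC, 2003).
19. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1965), Chap. 10.
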